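\documentclass[oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}
\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\LS}{\mathrm{LS}}
\newcommand{\glo}{\mathrm{glo}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\temp}{\mathrm{temp}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\Pt}{\mathrm{Pt}}
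\newcommand{\AS}{\mathrm{AS}}
\newcommand{\Mod}{\mathrm{Mod}}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\im}{im}
\newcommand{\one}{\mathbf 1}
\newcommand{\TT}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\CP}{\mathbb{CP}^\infty}
\newcommand{\cC}{\mathscr C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathscr P}
\newcommand{\tE}{\widetilde E}
\newcommand{\tto}{\longrightarrow}

\begin{document}
\title{Tempered local systems and the Thom isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Konovalov and Prikhodko proved that, for an oriented abelian group stack $A$ over a locally complex periodic base, the tempered local systems on an orbispace form a smashing localization of the genuine ones. We give a short proof of this theorem, in the same generality and starting from the definitions.

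We show that a local system on $BG$, for $G$ compact abelian, is tempered exactly when it satisfies the Thom isomorphism for every character of $G$. The tempered category is therefore obtained by inverting the Thom classes, and in the genuine category these are maps between invertible objects. The same argument yields the tempered Atiyah--Segal theorem, the monoidal structure on tempered local systems, and the equivalence $\LS^\temp(BU(1),A)\simeq\QCoh(A)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Equivariant $K$-theory has two properties which a general Bredon cohomology theory lacks. It satisfies the Thom isomorphism for complex representations, which is why it is represented by a genuine equivariant spectrum. It also satisfies the completion theorem of Atiyah and Segal~\cite{AS69}.

Each property suggests a category of coefficients. Let $A$ be an oriented abelian group stack, such as $\mathbb G_m$ over $KU$ or an oriented elliptic curve. Konovalov and Prikhodko~\cite{KP} attach to a global space $X$ a category $\LS^\glo(X,A)$ of Bredon-style local systems, and then modify it in two ways. Inverting the representation spheres gives the \emph{genuine} local systems $\LS^\gen(X,A)$. Imposing the completion theorem as an axiom, as Lurie~\cite{Ell3} did for finite groups, gives the \emph{tempered} local systems $\LS^\temp(X,A)$. The main theorem of~\cite{KP} compares the two. In this paper we prove it by showing that the completion axiom is a restatement of the Thom isomorphism.

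\subsection{Main results}
Throughout, $A$ is an oriented non-connective spectral abelian group stack over a locally complex periodic base $S$. The definitions are recalled in Section~\ref{sec:prelim}. Our goal is the following statement.

\begin{thmx}[{\cite[\S6.2]{KP}}]\label{thm:A}
Let $X$ be an orbispace. The inclusion of $\LS^\temp(X,A)$ in $\LS^\glo(X,A)$ has a symmetric monoidal left adjoint $L_X$, which extends to an adjunction
\[
L^\gen_X\colon \LS^\gen(X,A)\rightleftarrows \LS^\temp(X,A)\,\colon\!\beta_X .
\]
\begin{enumerate}
\item This adjunction is a smashing localization: $\beta_X$ is fully faithful, the commutative algebra $\beta_X(\one)$ is idempotent, and $\beta_X$ induces an equivalence
\[
\LS^\temp(X,A)\simeq\Mod_{\beta_X(\one)}\LS^\gen(X,A).
\]
\item A genuine local system $\cM$ is in the essential image of $\beta_X$ if and only if, for each faithful point $x\colon BG\to X$ with $G$ abelian, the geometric fixed points $\Phi^x\cM$ are $(\cP,G)$-local.
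\end{enumerate}
\end{thmx}

Let $G$ be a compact abelian Lie group and $\chi$ a character of $G$. The ideal of the zero section of $A$ pulls back along $\chi$ to a line bundle $\cI_\chi$ on $\Hom(\widehat G,A)$, and there is a tautological \textbf{Thom class}
\[
t_\chi\colon \cI_\chi\otimes\Sph^\chi\tto\one\qquad\text{in }\LS^\glo(BG,A).
\]
The new ingredient of our proof is the next result, in which $[-,-]$ is the internal Hom.

\begin{thmx}\label{thm:B}
A local system $\cL\in\LS^\glo(BG,A)$ is tempered if and only if, for every character $\chi$ of $G$, the Thom class induces an equivalence $\cL\to[\cI_\chi\otimes\Sph^\chi,\cL]$.
\end{thmx}

Theorem~\ref{thm:B} comes from a formula for the cofiber of the Thom class (Proposition~\ref{prop:cofiber}):
\[
\cofib(t_\chi)\simeq(\cO/\cI_\chi)\otimes\tE(G/\ker\chi).
\]
Mapping the second factor into $\cL$ gives the fiber of the Atiyah--Segal map for $\ker\chi\subseteq G$. Mapping the first factor into this fiber tests whether its completion vanishes.

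Part (1) of Theorem~\ref{thm:A} is then formal. By Theorem~\ref{thm:B}, the tempered category of $BG$ is the universal target in which every $t_\chi$ is an equivalence. The representation spheres are automatically invertible there, so we may invert them first. After this each $t_\chi$ has a dualizable cofiber, and killing dualizable objects is a smashing localization. These localizations glue along faithful maps because characters extend from subgroups. Part (2) is read off from the cofiber formula.

In~\cite{KP} the comparison theorem is deduced from the following results. We obtain the first on the way to Theorem~\ref{thm:B}, and the other two as short corollaries at the end.

\begin{thmx}[{\cite[\S\S5.4, 5.6, 5.7]{KP}}]\label{thm:C}
Let $G$ be a compact abelian Lie group, put $A_G=\Hom(\widehat G,A)$, and let $X$ be any global space.
\begin{enumerate}
\item For a closed subgroup $i\colon H\subseteq G$ and $\cF\in\QCoh(A_G)$, the map $\cF\to(i_*i^*\cF)^{hG/H}$ is the completion of $\cF$ along $A_H$.
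\item The symmetric monoidal left adjoint $L_X$ exists, and its kernel consists of the null local systems.
\item If $G$ is a torus, then global sections give an equivalence $\LS^\temp(BG,A)\simeq\QCoh(A_G)$.
\end{enumerate}
\end{thmx}

\subsection{Relation to other work}
The three categories and Theorems~\ref{thm:A} and~\ref{thm:C} are due to Konovalov and Prikhodko, and theirs is the only earlier proof of Theorem~\ref{thm:A} known to us. They first study sheaves on formal completions and show that Tate constructions are local, which gives the completion theorem. They then compute the kernel of $L_X$ to get a monoidal structure, and compute the tempered category of a torus to invert the spheres. Finally they determine $\Phi^G\beta_{BG}$ from colimit formulas for $\Omega^\infty\Sigma^\infty$ and $\Phi^G$, and apply the monadicity theorem. Our proof needs no Tate constructions, no explicit model of the genuine category, no properties of $\Omega^\infty$, and no monadicity argument for $\beta_X$. Geometric fixed points enter only in part (2), whose statement mentions them.

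We quote no result of~\cite{KP}, but some steps are shared with it. The formal lemmas of Section~\ref{sec:prelim} and Lemma~\ref{lem:conservative} have counterparts there, as does the reduction from $X$ to $BG$. Lemma~\ref{lem:AS}(2) and the intermediate subgroup in the proof of Theorem~\ref{thm:B} are taken from \cite[\S5.5]{KP}. That $\Sph^\chi$ becomes a line bundle in the tempered category is shown in \cite[\S6.1]{KP}; here this becomes the defining property of that category. We do not revisit the results of~\cite{KP} on general coefficient systems.

For finite abelian groups the comparison goes back to Gepner, Linskens and Pol \cite[\S15]{GLP}, who build on~\cite{Ell3}. They allow any oriented divisible group as input. Our method, like Theorem~\ref{thm:A} itself, requires the group object $A$. Related recent work includes Tokic's family completion theorem for finite groups~\cite{Tok} and the construction of global ring spectra from oriented group objects by Linskens, Meier and Neugebauer~\cite{LMN}. We use neither, and we have not compared our arguments with those of~\cite{LMN}.

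Several of our tools are classical. Deducing completion from the Thom isomorphism is the method of~\cite{AS69} and~\cite{AHJM}. Thom isomorphisms twisted by line bundles appear in the work of Ginzburg, Kapranov and Vasserot~\cite{GKV}, and localizing at classes of this kind is familiar from equivariant bordism \cite[\S6.1]{Sch}. The core of Theorem~\ref{thm:AS} is a K\"unneth formula for orbits of the circle, which Gepner and Meier \cite[\S8]{GM} proved for elliptic curves by an Eilenberg--Moore argument. We obtain the case we need by interchanging two characters. That finite localizations are smashing is due to Miller~\cite{Mil}; see also \cite[\S3.3]{HPS}.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} contains the definitions and their formal properties. In Section~\ref{sec:thom} we compute the cofiber of the Thom class and prove Theorems~\ref{thm:B} and~\ref{thm:C}(1). In Section~\ref{sec:comparison} we deduce Theorem~\ref{thm:A} and the rest of Theorem~\ref{thm:C}.

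\subsection{Conventions}
Category means $\infty$-category. A \textbf{$2$-ring} is a presentably symmetric monoidal stable category, and maps of $2$-rings are symmetric monoidal left adjoints. If $C$ is the cofiber of a map $P\to\one$ with $P$ invertible, then $C$ is dualizable with dual $\Sigma^{-1}P^{-1}\otimes C$. For such $C$ we therefore have
\begin{equation}\label{eq:selfdual}
[C,M]\simeq0\iff C\otimes M\simeq0 .
\end{equation}
The letters $G,H,K$ denote compact abelian Lie groups, and subgroups are closed. We write $\TT=U(1)$ and $\widehat G=\Hom(G,\TT)$, and $z$ is the identity character of $\TT$. For a character $\chi$ we write $\Sph^\chi$ for its representation sphere and $\Sph(\chi)$ for its unit circle.

\section{Local systems on global spaces}\label{sec:prelim}

In this section we recall the definitions of~\cite{KP} and prove the few formal properties that we need. The orientation is used here only to know that $A$ has dimension one.

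\subsection{Global spaces and orbispaces}
Let $\Orb$ be the global orbit category, whose objects are the classifying stacks of all compact Lie groups~\cite{GH,Rez}. Every morphism is induced by a homomorphism, and we use the same letter for both. A morphism is \textbf{full} if the homomorphism is surjective and \textbf{faithful} if it is injective. A \textbf{global space} is a presheaf on $\Orb$. A map of global spaces is faithful if it is right orthogonal to the full morphisms. An \textbf{orbispace} is the left Kan extension of a presheaf on the subcategory of faithful morphisms; its isotropy groups need not be abelian.

By a \textbf{point} of a global space $X$ we mean a map $x\colon BG\to X$ with $G$ abelian. Points form a category $\Pt(X)$. The faithful ones span a full subcategory $\Pt^\rep(X)$, all of whose morphisms are faithful. We use two standard facts.
\begin{itemize}
\item Every point of an orbispace $X$ is a full morphism followed by a faithful point \cite[Proposition~4.3.1]{Rez}. By orthogonality, this factorization defines a left adjoint $\im\colon\Pt(X)\to\Pt^\rep(X)$ to the inclusion.
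\item $BG$ is an orbispace, and $\Pt^\rep(BG)$ is the orbit category $\Orb_G$ \cite[Proposition~3.5.1]{Rez}.
\end{itemize}

\subsection{Oriented abelian group objects}
As in~\cite{KP}, the base $S$ is a non-connective spectral stack covered by affines $\Spec R$ with $R$ complex periodic. The abelian group object $A$ is a relative Deligne--Mumford stack over $S$ which is flat, quasi-compact, separated and fiber-smooth. We write $e\colon S\to A$ for its zero section. It carries a preorientation $\sigma\colon S\times\CP\to A$, which factors through the formal completion $\widehat A$ along $e$. Being \textbf{oriented} means that $\sigma$ identifies the coalgebra $C_*(\CP,\cO_S)$ with the distributions on $\widehat A$. We need only the dual statement: over each $\Spec R$ as above,
\begin{equation}\label{eq:orientation}
\sigma^*\colon\cO(\widehat A)\xrightarrow{\ \sim\ }R^{\CP}
\end{equation}
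is an equivalence of augmented $R$-algebras.

Put $A_G=\Hom(\widehat G,A)$, so that $A_1=S$ and $A_\TT=A$. By \cite[Construction~3.13]{GM}, this is a functor of $BG$ in the abelian part of $\Orb$, and on the space $\Map(B1,B\TT)\simeq\CP$ it is given by $\sigma$. The map $A_H\to A_G$ induced by a homomorphism $f$ is again denoted by $f$.

\begin{lem}\label{lem:geometry}
Let $i\colon H\subseteq G$ be a subgroup.
\begin{enumerate}
\item If $p\colon G'\to G$ is surjective, then $A_{p^{-1}H}\simeq A_H\times_{A_G}A_{G'}$.
\item The map $i\colon A_H\to A_G$ is affine in the non-connective sense. Hence $i_*$ is conservative, satisfies base change and the projection formula, and identifies $\QCoh(A_H)$ with the category of $i_*\cO$-modules in $\QCoh(A_G)$.
\item The sheaf $\cI=\fib(\cO_A\to e_*\cO_S)$ is a line bundle.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The square of character groups is a pushout along the injection $\widehat G\to\widehat{G'}$, so it is a homotopy pushout.

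(2) The map $e$ is affine, being a section of a separated map. So is its base change $A[n]\to A$, and by cancellation so is $S\to A[n]$. Taking products, $S\to A_{G/H}$ is affine. Now apply (1) to $G\to G/H$.

(3) We may work over $\Spec R$. The underlying classical space of $A$ is smooth over $\pi_0R$, and by~\eqref{eq:orientation} it has dimension one along $e$. So the zero section is locally cut out by a non-zero-divisor $s\in\pi_0\cO_A$. By flatness, $\cO_A/s\to e_*\cO_S$ is an equivalence there.
\end{proof}

For a character $\chi$ of $G$, we pull back the sequence defining $\cI$ along $\chi\colon A_G\to A$ and write the result as
\[
\cI_\chi\xrightarrow{\ \epsilon_\chi\ }\cO\tto\cO/\cI_\chi .
\]

Let $U_{H,G}\subseteq A_G$ be the open complement of $A_H$. A homomorphism out of $\widehat G$ factors through $\widehat H$ exactly when it kills $\widehat{G/H}$. Hence $U_{H,G}$ is the union of the open sets where $\epsilon_\chi$ is invertible, as $\chi$ runs through any finite set of generators of $\widehat{G/H}$.

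\begin{defn}
A sheaf on $A_G$ is \textbf{$(H,G)$-local} if it is a pushforward from $U_{H,G}$. It is \textbf{$(H,G)$-complete} if it is right orthogonal to the $(H,G)$-local sheaves. It is \textbf{$(\cP,G)$-local} if it is $(H,G)$-local for every proper subgroup $H$.
\end{defn}

These notions have the usual properties attached to a quasi-compact open immersion, cf.~\cite[Chapter~7]{SAG}.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} Local sheaves form a stable subcategory closed under limits. A map with complete target is a completion if and only if its fiber is local.
\item\label{L2} Pushforwards from $A_H$, and their limits, are $(H,G)$-complete. This is base change, since $A_H$ does not meet $U_{H,G}$.
\item\label{L3} Let $K\subseteq H\subseteq G$. Both $(H,G)$-local sheaves and pushforwards of $(K,H)$-local sheaves are $(K,G)$-local, since $U_{H,G}$ and $U_{K,H}$ map into $U_{K,G}$.
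\item\label{L4} A sheaf $\cF$ is $(\ker\chi,G)$-local if and only if $\cO/\cI_\chi\otimes\cF\simeq0$, since $U_{\ker\chi,G}$ is the locus where $\epsilon_\chi$ is invertible.
\end{enumerate}

\subsection{Three categories of local systems}
From now on we omit $A$ from the notation. The categories below carry the subscript ``ab'' in~\cite{KP}.

\begin{defn}
Consider the coCartesian fibration over $\Pt(X)^\op$ classified by $(BG\to X)\mapsto\QCoh(A_G)$. The category $\LS^\glo(X)$ consists of its sections which are coCartesian over the full morphisms. It is a $2$-ring, with pointwise colimits and tensor products.
\end{defn}

Thus a local system $\cL$ has a value $\cL^x\in\QCoh(A_G)$ at each point $x$, and structure maps $f^*\cL^x\to\cL^{xf}$ which are equivalences when $f$ is full. We abbreviate $\LS^\glo(BG)$ to $\LS_G$, and write $\cL^H$ for the value of $\cL\in\LS_G$ at a subgroup $H$.

A sheaf $\cF\in\QCoh(A_G)$ defines an object $\cF\otimes\one$ of $\LS_G$, with value $f^*\cF$ at $f\colon H\to G$. A pointed $G$-space $Y$, viewed as a presheaf on $\Orb_G$ and composed with $\im$, defines an object with values $\Sigma^\infty Y^{f(H)}\otimes\cO$, which we denote by $Y$ again. Both constructions are symmetric monoidal, preserve colimits, and commute with pullback along homomorphisms.

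\begin{defn}
Let $\cL\in\LS_G$ and let $i\colon H\subseteq G$ be a subgroup. The automorphism group of $BH$ over $BG$ is $G/H$, so the structure maps give
\[
\theta_{H,G}\colon\cL^G\tto(i_*\cL^H)^{hG/H}.
\]
We say that $\cL$ satisfies $\AS(H,G)$ if $\theta_{H,G}$ is an $(H,G)$-completion. A local system $\cL\in\LS^\glo(X)$ is \textbf{tempered} if $x^*\cL$ satisfies $\AS(H,G)$ for all points $x\colon BG\to X$, faithful or not, and all $H\subseteq G$. The tempered local systems span the full subcategory $\LS^\temp(X)$.
\end{defn}

For a set of objects in a $2$-ring $\cC$, there is an initial $2$-ring under $\cC$ in which they become invertible \cite[Proposition~2.9]{Rob}.

\begin{defn}
Let $\Sigma^\infty\colon\LS_G\to\LS^\gen(BG)$ be the inversion of the spheres $\Sph^V$ of all real representations $V$. For a global space $X$, the category $\LS^\gen(X)$ of \textbf{genuine} local systems is the limit of the categories $\LS^\gen(BG)$ over $\Pt(X)^\op$.

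Evaluation at $H\subseteq G$ sends $\Sph^V$ to a shift of $\cO$, so it extends uniquely to a map of $2$-rings $\Phi^H\colon\LS^\gen(BG)\to\QCoh(A_H)$. The \textbf{geometric fixed points} at $x\colon BG\to X$ are $\Phi^x=\Phi^G\circ x^*$.
\end{defn}

\begin{lem}\label{lem:descent}
For each of the three theories, $\LS^?(X)$ is the limit of the categories $\LS^?(BG)$ over $\Pt(X)^\op$. If $X$ is an orbispace, it is also their limit over $\Pt^\rep(X)^\op$.
\end{lem}

\begin{proof}
Any small category $J$ is the colimit of its slices $J_{/x}$. Indeed, the colimit is the localization of $\Fun(\Delta^1,J)$ at the maps inverted by the source functor \cite[Corollary~3.3.4.3]{HTT}, and this functor has a fully faithful adjoint. So a section over $\Pt(X)^\op$ is the same as a compatible family of sections over the opposites of the slices $\Pt(X)_{/x}=\Pt(BG)$. Each condition defining $\LS^\glo$ or $\LS^\temp$ involves a single slice. This proves the first claim, which for $\LS^\gen$ is the definition. The second holds because the inclusion of $\Pt^\rep(X)$ is a right adjoint, hence cofinal.
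\end{proof}

\subsection{Local systems on orbits}
For $\cM,\cL\in\LS_G$, define $\hom_G(\cM,\cL)\in\QCoh(A_G)$ by
\[
\Map(\cF,\hom_G(\cM,\cL))\simeq\Map(\cF\otimes\cM,\cL).
\]
Call $\cM$ \textbf{finite} if it lies in the stable subcategory generated by the objects $\cF\otimes G/H_+$ with $\cF$ dualizable.

\begin{lem}\label{lem:hom}
Let $i\colon H\subseteq G$ be a subgroup and let $\cM,\cL\in\LS_G$.
\begin{enumerate}
\item There is an equivalence $\hom_G(G/H_+,\cL)\simeq i_*\cL^H$, natural in the orbit $G/H$.
\item The functor $i^*\colon\LS_G\to\LS_H$ has an $\LS_G$-linear left adjoint $i_\#$ with $i_\#\one\simeq G/H_+$. Consequently
\[
i_*[\cM,\cL]^H\simeq\hom_G(G/H_+\otimes\cM,\cL)\simeq i_*\hom_H(i^*\cM,i^*\cL).
\]
\item If $\cM$ is finite, $\cF\in\QCoh(A_G)$, and $p\colon G'\to G$ is surjective, then
\[
\cF\otimes\hom_G(\cM,\cL)\simeq\hom_G(\cM,\cF\otimes\cL),\qquad
p^*\hom_G(\cM,\cL)\simeq\hom_{G'}(p^*\cM,p^*\cL).
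\]
\end{enumerate}
\end{lem}

\begin{proof}
By two-out-of-three, a section over $\Pt(BG)^\op$ is coCartesian over all full morphisms if and only if it is so over the units $x\to\im x$. This says that it is a relative left Kan extension from $\Orb_G^\op$. Hence $\LS_G$ is the category of all sections over $\Orb_G^\op$ \cite[Proposition~4.3.2.15]{HTT}. Pushing all values forward to $A_G$ and using Lemma~\ref{lem:geometry}(2), we get
\begin{equation}\label{eq:model}
\LS_G\simeq\Mod_{\underline\cO}\Fun(\Orb_G^\op,\QCoh(A_G)),\qquad\underline\cO(G/H)=i_*\cO .
\end{equation}
Here $G/H_+$ is the free module on a representable presheaf, so (1) is the Yoneda lemma.

In the same way, $\LS_H$ is the category of $\underline\cO$-modules in $\QCoh(A_G)$-valued presheaves on $\Orb_H=(\Orb_G)_{/(G/H)}$. The left Kan extension of such a presheaf is computed at $G/K$ as a colimit over the space $\Map(G/K,G/H)$. Tensor products commute with colimits, so left Kan extension is linear over presheaves on $\Orb_G$, and it passes to $\underline\cO$-modules. This gives $i_\#$. The formula in (2) follows from (1) and adjunction.

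In (3) there are natural maps from left to right, exact in $\cM$ and compatible with tensoring $\cM$ by dualizable sheaves. So we may take $\cM=G/H_+$. By (1), the first map is then the projection formula for $i_*$. For the second, put $H'=p^{-1}H$. Then $p^*(G/H)=G'/H'$, and $(p^*\cL)^{H'}$ is the pullback of $\cL^H$ because $H'\to H$ is surjective. So the second map is base change for the square of Lemma~\ref{lem:geometry}(1).
\end{proof}

\begin{rem}
In~\cite{KP} the Thom local system of $V$ is the cofiber of $q_\#\one\to\one$, where $q$ is the unit sphere bundle of $V$. Write the unit sphere $\Sph(V)$ as a colimit of orbits. Then (2) gives $q_\#\one\simeq\Sph(V)_+$, so this cofiber is our $\Sph^V$.
\end{rem}

\section{The Thom isomorphism}\label{sec:thom}

In this section we prove Theorem~\ref{thm:B}. In Section~\ref{sec:class} we construct the Thom class and compute its cofiber. In Section~\ref{sec:AS} we use this to translate the conditions $\AS(H,G)$ into Thom isomorphisms.

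\subsection{The Thom class and its cofiber}\label{sec:class}

\begin{construction}
Apply $\hom_\TT(-,\one)$ to the cofiber sequence $\TT_+\to\Sph^0\xrightarrow{a}\Sph^z$. By Lemma~\ref{lem:hom}(1) we obtain $\hom_\TT(\Sph^z,\one)\simeq\fib(\cO_A\to e_*\cO_S)=\cI$. The \textbf{Thom class} is the evaluation map
\[
t\colon\cI\otimes\Sph^z\tto\one,
\]
and we write $C$ for its cofiber. By construction,
\begin{equation}\label{eq:tautological}
t\circ(\cI\otimes a)\simeq\epsilon_z\qquad\text{and}\qquad\hom_\TT(C,\one)\simeq0 .
\end{equation}
The second formula holds because $\hom_\TT(t,\one)$ is the unit $\cO\to\cI^{-1}\otimes\cI$.

For a character $\chi$ of $G$ put $t_\chi=\chi^*t$ and $C_\chi=\chi^*C$. Then $f^*C_\chi\simeq C_{\chi f}$ for every homomorphism $f$. The object $C_\chi$ is finite, since $\Sph^\chi$ is a finite $G$-complex.
\end{construction}

The orientation enters through the next lemma.

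\begin{lem}\label{lem:underlying}
The value of $C$ at the trivial subgroup is zero.
\end{lem}

\begin{proof}
Restrict $t$ to the points $B1\to B\TT$, which form the space $\CP$, and pull back to a complex periodic chart $\Spec R\to S$. We get a map $\sigma^*\cI\otimes\Sph^z\to R$ of ordinary local systems of $R$-modules on $\CP$, where $\Sph^z$ is the fiberwise compactification of the universal line bundle. We must show that this map is an equivalence.

After a Zariski localization of $R$, the restriction of $\cI$ to $\widehat A$ is trivialized by a coordinate $s$, which generates the augmentation ideal of $\pi_*\cO(\widehat A)$. Then $t$ is a class in the reduced $R$-cohomology of the Thom space. By~\eqref{eq:tautological}, its restriction to the zero section is $\sigma^*s$. Choose a complex orientation of $R$, with Thom class $u$ and Euler class $c$. Then $t=gu$ for some $g\in R^*(\CP)=R^*[[c]]$, and so $\sigma^*s=gc$. By~\eqref{eq:orientation}, $\sigma^*s$ generates the ideal $(c)$. Hence $g$ is a unit, and $t$ is a fiberwise equivalence because $u$ is.
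\end{proof}

\begin{notation}
Let $E(G/H)$ be the $G$-space whose $K$-fixed points are contractible for $K\subseteq H$ and empty otherwise. It is the homotopy quotient of the orbit $G/H$ by its automorphism group $G/H$, as one sees on fixed points. Let $\tE(G/H)$ be the cofiber of $E(G/H)_+\to\Sph^0$.
\end{notation}

\begin{prop}\label{prop:cofiber}
For every character $\chi$ of $G$ there is an equivalence
\[
C_\chi\simeq\cO/\cI_\chi\otimes\tE(G/\ker\chi).
\]
In particular, $C_\chi^H$ is zero if $\psi=\chi|_H$ is trivial, and is $\cO/\cI_\psi$ otherwise.
\end{prop}

\begin{proof}
Both sides are pulled back along $\chi$, so we may assume $\chi=z$. The map $\Sph^0\to\tE\TT$ and the factorization~\eqref{eq:tautological} of $\epsilon_z$ give maps
\[
C\tto C\otimes\tE\TT\longleftarrow\cofib(\epsilon_z)\otimes\tE\TT .
\]
At the trivial subgroup all three objects vanish, the first by Lemma~\ref{lem:underlying}. At any other subgroup, both $\Sph^0\to\tE\TT$ and $a\colon\Sph^0\to\Sph^z$ are equivalences on fixed points. So both maps are equivalences.
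\end{proof}

\subsection{Atiyah--Segal comparison}\label{sec:AS}

\begin{lem}\label{lem:AS}
Let $\cL\in\LS_G$.
\begin{enumerate}
\item $\cL$ satisfies $\AS(\ker\chi,G)$ if and only if $\hom_G(C_\chi,\cL)\simeq0$.
\item Let $K\subseteq H\subseteq G$. If $\cL$ satisfies $\AS(H,G)$ and $\cL|_H$ satisfies $\AS(K,H)$, then $\cL$ satisfies $\AS(K,G)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:hom}(1), the map $\theta_{H,G}$ is obtained by applying $\hom_G(-,\cL)$ to $E(G/H)_+\to\Sph^0$. By \ref{L1} and~\ref{L2}, condition $\AS(H,G)$ says that its fiber $\hom_G(\tE(G/H),\cL)$ is $(H,G)$-local. Proposition~\ref{prop:cofiber} gives
\[
\hom_G(C_\chi,\cL)\simeq[\cO/\cI_\chi,\ \fib\theta_{\ker\chi,G}],
\]
so (1) follows from~\eqref{eq:selfdual} and~\ref{L4}.

For (2), the map $E(G/K)\to E(G/H)$ is the homotopy quotient by $G/H$ of the projection $G/H\times E(G/K)\to G/H$. By Lemma~\ref{lem:hom}(2), $\theta_{K,G}$ is therefore the composite of $\theta_{H,G}$ and $(i_*\theta_{K,H})^{hG/H}$. Both maps have $(K,G)$-local fibers, by \ref{L1} and~\ref{L3}.
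\end{proof}

\begin{cor}\label{cor:criterion}
A local system $\cL\in\LS^\glo(X)$ is tempered if and only if $\hom_G(C_\chi,x^*\cL)\simeq0$ for all points $x\colon BG\to X$ and all $\chi\in\widehat G$.
\end{cor}

\begin{proof}
Since $\widehat{G/H}$ is finitely generated, any subgroup $H$ is reached from $G$ by passing finitely many times to the kernel of a character. Now apply Lemma~\ref{lem:AS}.
\end{proof}

We will use the following observation three times. If $\hom_G(\cM,\cL)\simeq0$, then
\begin{equation}\label{eq:swap}
\hom_G(\cM\otimes C_\chi,\cL)\simeq0\iff\hom_G(\cM\otimes\Sph(\chi)_+,\cL)\simeq0 .
\end{equation}
Indeed, the cofiber sequences $\cI_\chi\otimes\Sph^\chi\to\one\to C_\chi$ and $\Sph(\chi)_+\to\one\to\Sph^\chi$ show that each side is equivalent to $\hom_G(\cM\otimes\Sph^\chi,\cL)\simeq0$.

\begin{thm}[Theorem~\ref{thm:C}(1)]\label{thm:AS}
For every $\cF\in\QCoh(A_G)$, the local system $\cF\otimes\one$ is tempered.
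\end{thm}

\begin{proof}
Pullbacks of $\cF\otimes\one$ are of the same form. By Corollary~\ref{cor:criterion}, it suffices to prove $\hom_G(C_\chi,\cF\otimes\one)\simeq0$ for all $G$, $\chi$ and $\cF$. By Lemma~\ref{lem:hom}(3) we may take $\cF=\cO$ and replace $G$ by $\chi(G)\subseteq\TT$. So for surjective $\chi$ the claim is~\eqref{eq:tautological}. In particular, the functor $D=\hom_\TT(-,\one)$ kills $C_{z^n}$ for all $n\ge1$.

There remains the subgroup $\mu_n\subset\TT$ of order $n$. Since $\TT/\mu_n=\Sph(z^n)$, Lemma~\ref{lem:hom}(2) reduces this case to $D(C_z\otimes\Sph(z^n)_+)\simeq0$. Now $C_{z^n}\otimes\Sph(z)_+\simeq0$, because the first factor vanishes at the trivial subgroup and the second at all other subgroups. Two applications of~\eqref{eq:swap} give
\[
D(C_{z^n}\otimes\Sph(z)_+)\simeq0\ \Longrightarrow\ D(C_{z^n}\otimes C_z)\simeq0\ \Longrightarrow\ D(\Sph(z^n)_+\otimes C_z)\simeq0 .\qedhere
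\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The condition in the theorem is that $[C_\chi,\cL]\simeq0$ for all $\chi\in\widehat G$. Every character of a subgroup extends to $G$, so by Lemma~\ref{lem:hom}(2) this is equivalent to
\begin{equation}\label{eq:faithful}
\hom_H(C_\psi,\cL|_H)\simeq0\qquad\text{for all }H\subseteq G\text{ and }\psi\in\widehat H .
\end{equation}
This is the criterion of Corollary~\ref{cor:criterion} at the faithful points of $BG$. We must show that it implies the criterion at an arbitrary point $p\colon G'\to G$. In other words, for the kernel $K$ of a character of $G'$, we must show that $p^*\cL$ satisfies $\AS(K,G')$. Condition~\eqref{eq:faithful} passes to subgroups, so we may assume that $p$ is surjective. Put $H=K\cdot\ker p$. By Lemma~\ref{lem:AS}(2), it is enough to check $\AS(H,G')$ and $\AS(K,H)$.

The group $G'/H$ is a quotient of $G'/K\subseteq\TT$, so it embeds in $\TT$. It is also a quotient of $G$. Hence $H=\ker(\psi p)$ for some $\psi\in\widehat G$. By Lemma~\ref{lem:hom}(3),
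\[
\hom_{G'}(C_{\psi p},p^*\cL)\simeq p^*\hom_G(C_\psi,\cL)\simeq0,
\]
which is $\AS(H,G')$.

Let $\cM=(p^*\cL)|_H$. Since $p(K)=p(H)$, both $\cM^K$ and $\cM^H$ are pulled back from $\cL^{p(H)}$. So the counit $\cM^H\otimes\one\to\cM$ is an equivalence at $K$ and at $H$. Thus $\AS(K,H)$ follows from Theorem~\ref{thm:AS}.
\end{proof}

\section{Comparison of tempered and genuine local systems}\label{sec:comparison}

In this section we deduce Theorem~\ref{thm:A} from Theorem~\ref{thm:B}. The functors are constructed in Section~\ref{sec:functors}, part (1) is proved in Section~\ref{sec:smashing}, and part (2) in Section~\ref{sec:gfp}. Section~\ref{sec:complements} finishes Theorem~\ref{thm:C} and is not needed for Theorem~\ref{thm:A}.

To pass from $BG$ to $X$ we use \cite[Corollary~4.7.4.18]{HA} in the following form. Suppose that a map of diagrams of categories has termwise left (resp.\ right) adjoints, and that their Beck--Chevalley maps with the transition functors are equivalences. Then the functor induced on limits has a left (resp.\ right) adjoint, which is computed termwise.

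\subsection{Inverting the Thom classes}\label{sec:functors}
For a set $W$ of objects in a $2$-ring $\cC$, let $\cC/W$ be the full subcategory of those $M$ with $[N,M]\simeq0$ for all $N\in W$. This is the Bousfield localization at the maps $0\to N\otimes M'$, where $M'$ runs through a set of generators closed under shifts. So the inclusion has a left adjoint $\ell$, whose kernel is the localizing $\otimes$-ideal generated by $W$. There is a unique $2$-ring structure on $\cC/W$ making $\ell$ a map of $2$-rings, and $\ell$ is initial among maps of $2$-rings which kill $W$. See \cite[Propositions~5.5.4.15 and~5.5.4.20]{HTT} and \cite[Propositions~2.2.1.9 and~4.1.7.4]{HA}.

\begin{lem}\label{lem:finite}
If all objects of $W$ are dualizable, then $M\to\ell(\one)\otimes M$ is the localization of $M$, for every $M\in\cC$.
\end{lem}

\begin{proof}
For $N\in W$ we have $[N,\ell(\one)\otimes M]\simeq[N,\ell(\one)]\otimes M\simeq0$, so the target lies in $\cC/W$. The fiber is $\fib(\one\to\ell(\one))\otimes M$, which lies in the ideal $\ker\ell$.
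\end{proof}

\begin{construction}\label{constr:L}
Theorem~\ref{thm:B} says that
\[
\LS^\temp(BG)=\LS_G/\{C_\chi\}_{\chi\in\widehat G}.
\]
This provides the monoidal structure and the left adjoint $L_{BG}$. A map of $2$-rings which kills all $C_\chi$ identifies $\Sph^\chi$ with $\cI_\chi^{-1}$. It therefore inverts every $\Sph^V$, since $V$ is a summand of $V\otimes\mathbb C$, which is a sum of characters. In particular $L_{BG}$ extends uniquely to a map of $2$-rings $L^\gen_{BG}\colon\LS^\gen(BG)\to\LS^\temp(BG)$.

Pullback along any $f\colon BH\to BG$ preserves tempered objects by definition. It takes $\ker L_{BG}$ into $\ker L_{BH}$, because $f^*C_\chi\simeq C_{\chi f}$. Hence $L_{BH}f^*\simeq f^*L_{BG}$. By their universal properties, the maps of $2$-rings $L_{BG}$ and $L^\gen_{BG}$ are natural in $BG$.

For a global space $X$, take limits over $\Pt(X)^\op$ and use Lemma~\ref{lem:descent}. We obtain a map of $2$-rings $L_X$, left adjoint to the inclusion of $\LS^\temp(X)$, and its extension $L^\gen_X$ to $\LS^\gen(X)$. Let $\beta_X$ be the right adjoint of $L^\gen_X$. These are the functors of \cite[\S\S5.6, 6.1, 6.2]{KP}, which are determined by the same universal properties.
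\end{construction}

\subsection{The localization is smashing}\label{sec:smashing}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
First let $X=BG$. Killing the $C_\chi$ already inverts the spheres. So $\LS^\temp(BG)$ and $\LS^\gen(BG)/\{\Sigma^\infty C_\chi\}$ have the same universal property under $\LS_G$, and $L^\gen_{BG}$ is the quotient by the objects $\Sigma^\infty C_\chi$. Each of these is the cofiber of a map from an invertible object to the unit, hence dualizable. By Lemma~\ref{lem:finite}, the localization is given by tensoring with $\beta_{BG}(\one)$. By~\eqref{eq:selfdual}, the image of the fully faithful functor $\beta_{BG}$ is
\begin{equation}\label{eq:image}
\{\cM\in\LS^\gen(BG)\ :\ \Sigma^\infty C_\chi\otimes\cM\simeq0\text{ for all }\chi\in\widehat G\}.
\end{equation}

Let $i\colon BH\to BG$ be faithful. Every character of $H$ extends to $G$, so $i^*$ preserves the subcategories~\eqref{eq:image}. Thus the Beck--Chevalley map $i^*\beta_{BG}\to\beta_{BH}i^*$ is a map between objects in the image of $\beta_{BH}$. It is inverted by $L^\gen_{BH}$, so it is an equivalence.

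Now let $X$ be an orbispace. By Lemma~\ref{lem:descent}, $L^\gen_X$ is the limit of the functors $L^\gen_{BG}$ over $\Pt^\rep(X)^\op$, where all transition maps are faithful. So $\beta_X$ is computed termwise. It follows that $\beta_X$ is fully faithful and that $\cM\to\beta_X(\one)\otimes\cM$ is the localization of $\cM$, since both statements hold termwise. Taking $\cM=\beta_X(\one)$ shows that this algebra is idempotent. Modules over an idempotent algebra $E$ form the full subcategory of those $\cM$ for which $\cM\to E\otimes\cM$ is an equivalence \cite[Proposition~4.8.2.10]{HA}. For $E=\beta_X(\one)$ this is the image of $\beta_X$.
\end{proof}

\begin{rem}
The hypothesis on $X$ serves only to make the transition maps faithful, so that characters extend along them. For a counterexample over a general global space, see \cite[\S6.2]{KP}.
\end{rem}

\subsection{Geometric fixed points}\label{sec:gfp}
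The next lemma is the classical isotropy separation argument. We arrange it so that it uses only the universal property of the genuine category, and we omit $\Sigma^\infty$ from the notation.

\begin{lem}\label{lem:conservative}
Let $\cM\in\LS^\gen(BG)$. If $\Phi^H\cM\simeq0$ for all $H\subseteq G$, then $\cM\simeq0$.
\end{lem}

\begin{proof}
Fix $i\colon H\subseteq G$. Let $E\cP$ be the $H$-space with no $H$-fixed points and with contractible fixed points for all proper subgroups, and put $\tE\cP=\cofib(E\cP_+\to\Sph^0)$. Consider the ideal of $\LS_H$ formed by the objects which vanish at all proper subgroups. The orbit $H/H$ is terminal and maps to no other orbit. So by~\eqref{eq:model}, evaluation at $H$ is an $\LS_H$-linear equivalence from this ideal to $\QCoh(A_H)$. Tensoring with $\tE\cP$ lands in the ideal and does not change the value at $H$. Hence the endofunctor
\[
i_\#(\tE\cP)\otimes-\ \simeq\ i_\#(\tE\cP\otimes i^*(-))
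\]
of $\LS_G$ factors through evaluation at $H$, as a colimit-preserving $\LS_G$-linear functor.

Extend scalars along $\LS_G\to\LS^\gen(BG)$. This does not change $\QCoh(A_H)$, where the spheres are already invertible, and it turns evaluation at $H$ into $\Phi^H$. So tensoring with $i_\#(\tE\cP)$ on $\LS^\gen(BG)$ factors through $\Phi^H$, and $i_\#(\tE\cP)\otimes\cM\simeq0$.

In the cofiber sequence $i_\#(E\cP_+)\to G/H_+\to i_\#(\tE\cP)$, the first term is a colimit of objects $G/K_+$ with $K\subsetneq H$. Subgroups of $G$ satisfy the descending chain condition, so induction gives $G/H_+\otimes\cM\simeq0$ for all $H$. Now take $H=G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
Since $\beta_X$ is computed termwise over the faithful points, we may assume $X=BG$. By~\eqref{eq:image} and Lemma~\ref{lem:conservative}, $\cM$ is in the image of $\beta_{BG}$ if and only if $C_\chi^H\otimes\Phi^H\cM\simeq0$ for all $\chi$ and $H$. By Proposition~\ref{prop:cofiber} and~\ref{L4}, this says that $\Phi^H\cM$ is $(\ker\psi,H)$-local for every $H$ and every non-trivial character $\psi$ of $H$. Each proper subgroup of $H$ lies in such a kernel. By~\ref{L3}, the condition is therefore that $\Phi^H\cM$ be $(\cP,H)$-local for all $H$.
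\end{proof}

\subsection{Null local systems and tori}\label{sec:complements}
Call a sheaf on $A_G$ \textbf{torsion} if it lies in the localizing subcategory generated by the sheaves that vanish on $U_{H,G}$ for some proper subgroup $H$. Torsion sheaves form a $\otimes$-ideal, which is left orthogonal to the $(\cP,G)$-local sheaves. A local system is \textbf{null} if all its values are torsion.

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
The functor $L_X$ was obtained in Construction~\ref{constr:L}. It commutes with pullback to points, so we may assume $X=BG$. Null local systems form a localizing $\otimes$-ideal. It contains every $C_\chi$ by Proposition~\ref{prop:cofiber}, and hence it contains $\ker L_{BG}$. Conversely, let $\cL$ be null. By Theorem~\ref{thm:A}, the sheaf
\[
\Phi^H\beta_{BG}L_{BG}\cL\simeq\Phi^H\beta_{BG}(\one)\otimes\cL^H
\]
is both $(\cP,H)$-local and torsion, so it is zero. By Lemma~\ref{lem:conservative}, $L_{BG}\cL\simeq0$.
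\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(3)]
The global sections functor is $\cL\mapsto\cL^G=\hom_G(\one,\cL)$. By Theorem~\ref{thm:AS}, it has the left adjoint $\cF\mapsto\cF\otimes\one$ on tempered objects, and this left adjoint is fully faithful. It remains to show that a tempered $\cL$ with $\cL^G\simeq0$ is zero. By Theorem~\ref{thm:B}, the left side of~\eqref{eq:swap} holds for all $\cM$. Starting from $\cM=\one$, we find inductively that $\hom_G(-,\cL)$ kills $(\Sph(\chi_1)\times\dots\times\Sph(\chi_r))_+$ for any characters $\chi_j$. Every orbit $G/H$ is a torus, so it is such a product. By Lemma~\ref{lem:hom}(1), $\cL^H\simeq0$ for all $H$.
\end{proof}

\begin{thebibliography}{AHJM88}

\bibitem[AHJM88]{AHJM} J.~F. Adams, J.-P. Haeberly, S.~Jackowski and J.~P. May, \emph{A generalization of the Atiyah--Segal completion theorem}, Topology \textbf{27} (1988), 1--6.

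\bibitem[AS69]{AS69} M.~F. Atiyah and G.~B. Segal, \emph{Equivariant $K$-theory and completion}, J. Differential Geom. \textbf{3} (1969), 1--18.

\bibitem[GH07]{GH} D.~Gepner and A.~Henriques, \emph{Homotopy theory of orbispaces}, arXiv:math/0701916.

\bibitem[GKV95]{GKV} V.~Ginzburg, M.~Kapranov and E.~Vasserot, \emph{Elliptic algebras and equivariant elliptic cohomology}, arXiv:q-alg/9505012.

\bibitem[GLP24]{GLP} D.~Gepner, S.~Linskens and L.~Pol, \emph{Global $2$-rings and genuine refinements}, arXiv:2407.05124.

\bibitem[GM23]{GM} D.~Gepner and L.~Meier, \emph{On equivariant topological modular forms}, Compos. Math. \textbf{159} (2023); arXiv:2004.10254.

\bibitem[HPS97]{HPS} M.~Hovey, J.~H. Palmieri and N.~P. Strickland, \emph{Axiomatic stable homotopy theory}, Mem. Amer. Math. Soc. \textbf{128} (1997), no.~610.

\bibitem[KP26]{KP} N.~Konovalov and A.~Prikhodko, \emph{Local coefficients for genuine equivariant cohomology I}, arXiv:2609.23749.

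\bibitem[LMN26]{LMN} S.~Linskens, L.~Meier and F.~Neugebauer, \emph{Classifying equivariant cohomology theories via spectral algebraic geometry}, arXiv:2612.04143.

\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Lur18]{SAG} J.~Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem[Lur19]{Ell3} J.~Lurie, \emph{Elliptic cohomology III: Tempered cohomology}, 2019.

\bibitem[Mil92]{Mil} H.~Miller, \emph{Finite localizations}, Bol. Soc. Mat. Mexicana \textbf{37} (1992), 383--389.

\bibitem[Rez14]{Rez} C.~Rezk, \emph{Global homotopy theory and cohesion}, preprint, 2014.

\bibitem[Rob15]{Rob} M.~Robalo, \emph{$K$-theory and the bridge from motives to noncommutative motives}, Adv. Math. \textbf{269} (2015), 399--550.

\bibitem[Sch18]{Sch} S.~Schwede, \emph{Global homotopy theory}, New Math. Monogr. 34, Cambridge University Press, 2018.

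\bibitem[Tok26]{Tok} L.~Tokic, \emph{A family completion theorem for tempered cohomology}, arXiv:2608.02390.

\end{thebibliography}
\end{document}
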